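\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\E}{\mathbb E}

\title{Classical cumulants and the distribution of\\ semiclassical matrix elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We relate the higher cumulants of diagonal matrix elements of projectors to those of classical visit counts over one Heisenberg time. For quantised Anosov maps with a weak random perturbation we prove that the $k$-th quantum cumulant is asymptotically $g^{k-1}(k-1)!$ times the classical one, where $g$ is the symmetry factor. This holds for every $k$ for singular observables, down to a single momentum state, and for $k\le3$ at every rank. A version for the kicked rotator holds at every nonzero kick strength. For extended observables the relation fails at $k=4$. For a cat map with Lyapunov exponent $\lambda$ in dimension $N$, the excess kurtosis is asymptotically $12g\log N/(\lambda N)$ over a range of perturbation strengths.
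\end{abstract}

\section{Introduction}

Semiclassical theory expresses the variance of diagonal matrix elements in a chaotic system through a classical autocorrelation function \cite{FP,Wilk,EFK}. For a map quantised in dimension $N$, let $A$ project onto $m$ states that cover a region $\Omega$. Let $X=N\langle\psi|A|\psi\rangle$ for an eigenstate $\psi$, and let $S$ count the visits to $\Omega$ of a classical trajectory of length $N$. The prediction is that $X$ and $S$ have equal means and that their variances differ by a factor $g$, with $g=1$ for unitary and $g=2$ for orthogonal symmetry. Eckhardt, Varga and Pollner \cite{EVP} found, from numerical data and random matrix arguments, that this persists down to $m=1$. They also found that the two distributions differ for small $m$, and concluded that the higher moments depart from the classical expectation.

Proofs have so far needed arithmetic structure or some randomness. For Hecke eigenstates of cat maps the second and fourth moments are known and are not generic \cite{KR}. Shou \cite{Shou} proved Gaussian fluctuations with a classical variance for random eigenbases of Walsh-quantised baker maps and a fixed Lipschitz observable. For Wigner matrices, which have no classical dynamics, limit laws are known for bounded and for growing rank \cite{BY,BL,CES}. For rotationally invariant matrices the cumulants of a diagonal element are proportional to free cumulants \cite{GM}. The full eigenstate thermalisation ansatz \cite{FK,PFK} extends this connection heuristically to chaotic systems and links it to out-of-time-order correlations; see also \cite{Wang}. These works do not establish a relation between the higher cumulants of $X$ and of $S$.

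Here we show that the higher cumulants are classical as well, according to the rule
\begin{equation}\label{rule}
\kappa_k(X)\simeq\gamma_k\,\kappa_k(S),\qquad \gamma_k=g^{k-1}(k-1)!\,.
\end{equation}
The cases $k=1,2$ are the observation of \cite{EVP}. We prove (\ref{rule}) for $k\le3$ at all ranks, and for all $k$ when $m/N\to0$. It turns the classical Poisson law into the $\chi^2$ law, and it remains valid near periodic orbits, where neither of these laws applies. For extended observables it fails at fourth order, where the Ehrenfest time enters. All results concern ensemble averages over a random perturbation that takes a long time $\tau$ to act. For nonlinear Anosov maps $\tau$ tends to infinity slowly with $N$. For a cat map it may be a power of $N$.

Section 2 describes the maps, the perturbation and the observables, and reduces cumulants to classical correlations. Section 3 compares the two sides of (\ref{rule}). Section 4 summarises the results and their limits.

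\section{Preliminaries}

\subsection{The maps}

Phase space is the unit torus, with points $x=(q,y)$, momentum $y$, distance $d$ and area $|\cdot|$. The map $T$ is a smooth area preserving diffeomorphism whose periodic points have zero area. The coherent states $|x\rangle\in\mathbb C^N$ satisfy
\[
N\!\int|x\rangle\langle x|\,dx=1,\qquad
\langle x|x\rangle=1+O(e^{-cN}),\qquad
\langle x|x'\rangle=O(e^{-cNd(x,x')^2}).
\]
We put $\Op(f)=N\int f(x)|x\rangle\langle x|\,dx$. Of the unitary quantum map $U$ we need only Egorov's property: for each smooth $f$,
\begin{equation}\label{egorov}
\|U^{-1}\Op(f)U-\Op(f\circ T)\|=O(1/N).
\end{equation}
It holds for quantised linear maps, kicks and their products \cite{BD,MO}. The trace and Hilbert--Schmidt norms are written $\|\cdot\|_1$ and $\|\cdot\|_2$.

For narrow momentum strips we use the condition
\begin{quote}
(H) $\Lambda\cap T^n\Lambda$ is finite for every circle $\Lambda=\{y=y_0\}$ and every $n\ge1$.
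\end{quote}
It holds for hyperbolic linear maps and their $C^1$-small perturbations. Indeed, a horizontal vector enters a narrow unstable cone after a bounded number of steps and is not horizontal at the intermediate ones, so all intersections are transversal.

Condition (H) also holds for the kicked rotator $y'=y+f(q)$, $q'=q+Ry'$, where $R\ne0$ is an integer and $f$ is a nonconstant trigonometric polynomial. For initial points $(q,y_0)$ the iterates $q_n$ are entire functions of $q$, with $q_1$ transcendental and
\[
q_{n+1}=2q_n-q_{n-1}+Rf(q_n).
\]
By a theorem of Clunie \cite{Clunie}, if $f$ and $h$ are transcendental entire functions, the ratio of the Nevanlinna characteristics of $f\circ h$ and $h$ tends to infinity. By induction the same is true for $q_n$ and $q_{n-1}$. Thus $y_n=(q_n-q_{n-1})/R$ is analytic and nonconstant, which gives (H). By Fubini's theorem the periodic points then have zero area. The operator used in \cite{EVP} quantises this map up to conjugation by half a free step, which preserves every $\Lambda$.

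\subsection{Coupling to a circular ensemble}

Let $V$ be drawn from the circular unitary ($g=1$) or orthogonal ($g=2$) ensemble. For $g=2$ we assume that $U$ is symmetric and the observable is real in the momentum basis. The perturbed map is the unitary matrix
\begin{equation}
W=(V+rU)(1+rU^*V)^{-1},\qquad r=1-1/\tau\in[0,1).
\end{equation}
Its law is the Poisson kernel of scattering theory \cite{MPS,Brouwer}. Replace $V$ by $\zeta V$, which does not change the law if $|\zeta|=1$. Since $W$ is analytic in $|\zeta|\le1$, we get $\E W^n=r^nU^n$ for $n\ge0$. Hence $\E\|(W^n-U^n)\varphi\|^2=2(1-r^n)$ for every unit vector $\varphi$, so that $W$ follows $U$ for times short compared with $\tau$.

The classical counterpart starts at a uniform point. At each step it applies $T$ with probability $r^2$, and otherwise restarts at an independent uniform point. We denote by $S_r$ the number of its first $N$ points that lie in $\Omega$. The deterministic count is $S=S_1$.

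The eigenstates of $W$ are described by the smoothed spectral density of $U$,
\begin{equation}\label{C}
C=\sum_{n\in\mathbb Z}r^{|n|}e^{-in\theta}U^n=(1-r^2)|D|^{-2},
\qquad D=1-re^{i\theta}U^*,
\end{equation}
which obeys $(2\tau)^{-1}\le C\le2\tau$. Let $\xi$ be a standard Gaussian vector, complex for $g=1$ and real for $g=2$. The following auxiliary formula comes from spectral averaging, as in \cite{SW}.

\begin{lemma}\label{L1}
Let $W\psi_\mu=e^{i\theta_\mu}\psi_\mu$ with $\|\psi_\mu\|=1$. For bounded measurable $F$ that does not depend on the phase of the vector,
\[
\E\sum_\mu F(\theta_\mu,\psi_\mu)=\int_0^{2\pi}\frac{d\theta}{2\pi}\,
\E\Big[\langle\xi|C|\xi\rangle\,F\Big(\theta,\frac{C^{1/2}\xi}{\|C^{1/2}\xi\|}\Big)\Big].
\]
\end{lemma}

\begin{proof}
Put $Q=D|D|^{-1}$ and $\psi=(1+rU^*V)Qv$. The equation $W\psi=e^{i\theta}\psi$ becomes $DVQv=e^{i\theta}D^*Qv$, that is,
\[
\tilde V(\theta)v=v,\qquad \tilde V(\theta)=e^{-i\theta}QVQ .
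\]
Since $D+D^*-DD^*=1-r^2$, a solution has $\psi=(1-r^2)|D|^{-1}v\propto C^{1/2}v$. The same identity gives $\tilde V'=-\frac i2(C\tilde V+\tilde VC)$. The analytic branches $\phi_j(\theta)$, $v_j(\theta)$ of eigenphases and unit eigenvectors of $\tilde V$ therefore satisfy $\phi_j'=-\langle v_j|C|v_j\rangle$.

Now replace $V$ by $e^{i\beta}V$. The eigenvalue condition reads $\phi_j(\theta)+\beta\in2\pi\mathbb Z$, and a change of variables gives
\[
\int_0^{2\pi}\!d\beta\sum_\mu F(\theta_\mu,\psi_\mu)
=\int_0^{2\pi}\!d\theta\sum_j\langle v_j|C|v_j\rangle\,
F\Big(\theta,\frac{C^{1/2}v_j}{\|C^{1/2}v_j\|}\Big).
\]
The matrix $Q$ is unitary, and symmetric if $g=2$. So for fixed $\theta$ the matrix $\tilde V$ has the law of $V$, and its eigenvectors are distributed like $\xi/\|\xi\|$. Take expectations, using that $\|\xi\|^2$ has mean $N$ and is independent of $\xi/\|\xi\|$.
\end{proof}

At eigenphase $\theta$ the state is thus the direction of $C^{1/2}\xi$, with weight $\langle\xi|C|\xi\rangle/\tr C$. This measure is known as the Scrooge or GAP measure \cite{JRW,GLTZ}. We write $X_\theta=N\langle\psi|A|\psi\rangle$ for the corresponding matrix element.

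\subsection{From cumulants to traces}

Set
\[
\rho=NC/\tr C,\qquad \bar a=\tr(\rho A)/N,\qquad M=\rho^{1/2}(A-\bar a)\rho^{1/2}.
\]
Then $\E X_\theta=N\bar a$. The symbol $O_\tau(z)$ denotes a quantity bounded by $c\,\tau^{c}z$, where $c$ depends only on the order of the cumulant.

\begin{lemma}\label{L2}
Let $A$ be Hermitian with $\|A\|\le1$ and $\|A\|_1\le m$, where $1\le m\le N$, and let $p=m/N$. For every $k\ge2$,
\begin{equation}\label{cum}
\kappa_k(X_\theta)=\gamma_k\tr M^k+O_\tau(mp).
\end{equation}
For $k=2,3$ the error is also $O_\tau(1+|\tr\rho M|)$. With an error of this second size,
\begin{equation}\label{cum4}
\frac{\kappa_4(X_\theta)}{\gamma_4}\simeq
\tr M^4-\frac4N\tr(\rho M^2)\tr M^2+\frac2{N^2}\tr\rho^2\,(\tr M^2)^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $X_\theta-N\bar a=Y/(1+\eta)$ with $Y=\langle\xi|M|\xi\rangle$ and $\eta=\langle\xi|\rho|\xi\rangle/N-1$. With the weight $1+\eta$ included, Gaussian integration gives
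\[
\log\E e^{sY+u\eta}=-u-\frac1g\tr\log(1-gK)+\log\frac{\tr[\rho(1-gK)^{-1}]}{N},
\qquad K=sM+\frac{u\rho}N.
\]
Here $\|\rho\|$ and $\|M\|$ are $O_\tau(1)$, and $\|M\|_1=O_\tau(m)$. Hence the joint cumulant $\kappa_{i,j}$ of $i$ copies of $Y$ and $j$ copies of $\eta$ is $O_\tau(N^{1-j})$, with an extra factor $p$ if $i\ge1$. The last logarithm contributes only $1/N$ times this bound. For $i+j=1$ it is the only contribution, because $\tr M=0$ and $\tr\rho=N$.

In particular, every fixed $L^s$ norm of $\eta$ is $O_\tau(N^{-1/2})$. Also $|Y/(1+\eta)|\le2N$. Replacing $Y/(1+\eta)$ by $\sum_{j\le2k+1}Y(-\eta)^j$ therefore changes $\kappa_k$ by $O_\tau(1/N)$.

It remains to estimate $\kappa(Y\eta^{j_1},\dots,Y\eta^{j_k})$. Put $J=\sum j_i$. By the Leonov--Shiryaev formula \cite{LS}, this is a sum over those partitions of the $k+J$ letters that connect all $k$ products, each contributing the product of the cumulants of its blocks. Form the graph whose vertices are the $k$ products and the $l$ blocks, with one edge for each letter. It is connected, so $l\le J+1$, with equality exactly for trees. If $l_0$ blocks are singletons and $l_1\ge1$ blocks contain a $Y$, the contribution is
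\[
O_\tau\big(N^{\,l-J-l_0}\,p^{\,l_1}\big).
\]
Up to $O_\tau(p)$ only trees without singletons remain. The tree with $J=0$ gives $\gamma_k\tr M^k+O_\tau(p)$.

If $J\ge1$, the leaves of such a tree are the products with $j_i=0$. Removing them leaves a tree with at least two ends, and all its ends are blocks. Each end block contains a $Y$, so $l_1\ge2$. This proves (\ref{cum}).

An end block either is $\{Y,\eta\}$ or contains at least two letters $Y$. Since $\kappa_{1,1}=g\tr(\rho M)/N+O_\tau(1/N)$, trees with a block $\{Y,\eta\}$ contribute $O_\tau(1+|\tr\rho M|)$. For $k\le3$ there are no others. For $k=4$ the others have the blocks $\{Y,Y\},\{Y,Y,\eta\}$ or the blocks $\{Y,Y\},\{\eta,\eta\},\{Y,Y\}$. They occur $4\cdot3$ and $6\cdot2$ times, and give $-12\kappa_{2,0}\kappa_{2,1}+12\kappa_{2,0}^2\kappa_{0,2}$. The leading values $\kappa_{2,0}=g\tr M^2$, $\kappa_{2,1}=2g^2\tr(\rho M^2)/N$ and $\kappa_{0,2}=g\tr\rho^2/N^2$ yield (\ref{cum4}).
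\end{proof}

\subsection{The observables}

Let $A$ be a projector of rank $m\le N/2$ and $\Omega$ a set of area $p=m/N$, both depending on $N$. We distinguish two kinds of sequences.

A sequence is \emph{resolved} if $\|A-\Op(1_\Omega)\|_2^2=o(m)$ and if, for all fixed $L$ and $n\ge1$, the points $x\in\Omega$ with $d(x,\Omega^c)\le L/\sqrt N$ or $d(x,T^nx)\le L/\sqrt N$ have area $o(p)$.

A sequence is \emph{wandering} if $p\to0$ and the densities $N\langle x|A|x\rangle/m$ and $1_\Omega/p$ converge weakly to one measure $\nu$ that is singular to $T^n_*\nu$ for all $n\ge1$. No smoothness on the Planck scale is required here.

We call a sequence \emph{admissible} if every subsequence has a further subsequence of one of these kinds. Write $A(t)=U^{-t}AU^t$ and $a_t=1_\Omega\circ T^t$. The next lemma concerns the unperturbed map alone.

\begin{lemma}\label{L3}
For an admissible sequence and fixed integers $n,t_1,\dots,t_k$, $k\ge1$,
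\begin{equation}\label{traces}
\tr\big[A(t_1)\cdots A(t_k)U^n\big]=\delta_{n,0}\,N\!\int a_{t_1}\cdots a_{t_k}\,dx+o(m).
\end{equation}
Moreover $\tr U^n=o(N)$ for $n\neq0$.
\end{lemma}

\begin{proof}
\emph{Wandering sequences.} Given $n\ne0$ and $\delta>0$, choose a smooth $0\le\chi\le1$ with $\nu(1-\chi)<\delta$ and $\nu(\chi\circ T^n)<\delta$. Since $\Op(f)^2\le\Op(f)$ for $0\le f\le1$, property (\ref{egorov}) gives for large $N$
\[
\|AU^nA\|_2\le\big(\tr A\Op(1-\chi)\big)^{1/2}
+\big(\tr AU^{-n}\Op(\chi)U^n\big)^{1/2}\le2\sqrt{\delta m}.
\]
The rank is at most $m$, so $\|AU^nA\|_1=o(m)$. Similarly, for large $N$,
\begin{equation}\label{return}
|\Omega\cap T^{-n}\Omega|\le\int_\Omega(1-\chi)+\int_\Omega\chi\circ T^n\le2\delta p .
\end{equation}
Both sides of (\ref{traces}) are thus $o(m)$, unless $n=0$ and all $t_i$ coincide. In that case the trace and the main term both equal $m$.

\emph{Resolved sequences.} The kernel $P_n(x,x')=N|\langle x'|U^n|x\rangle|^2$ has marginals $1+O(e^{-cN})$. We claim that, uniformly in $x$,
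\begin{equation}\label{spread}
\int d(x',T^nx)^2P_n(x,x')\,dx'=O(1/N).
\end{equation}
For $w=(w_1,w_2)$ the function $h_w(q,y)=\sin^2\pi(q-w_1)+\sin^2\pi(y-w_2)$ is comparable to the squared distance from $w$. It is a combination of five fixed functions with bounded coefficients. Hence (\ref{egorov}) gives $\int h_wP_n\,dx'=\langle x|\Op(h_w\circ T^n)|x\rangle+O(1/N)$, uniformly in $w$. For $w=T^nx$ we have $h_w(T^nx')=O(d(x,x')^2)$, and the Gaussian decay of the overlaps proves (\ref{spread}).

By Chebyshev's inequality and the condition on the boundary of $\Omega$,
\begin{equation}\label{leak}
N\iint_{T^tx\in\Omega,\ x'\notin\Omega}P_t\,dx\,dx'
\le cN\int_\Omega\min\Big(1,\frac1{N\,d(w,\Omega^c)^2}\Big)dw=o(m).
\end{equation}
In view of the marginals, the same estimate holds for the region $T^tx\notin\Omega$, $x'\in\Omega$.

Let $\Phi:\mathbb C^N\to L^2(N\,dx)$ be the isometry $(\Phi\varphi)(x)=\langle x|\varphi\rangle$, so that $\Op(f)=\Phi^*f\Phi$. The two estimates say that
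\[
\|\Phi U^{-t}\Phi^*a_0-a_t\Phi U^{-t}\Phi^*\|_2^2=o(m).
\]
Multiplying on the right by $\Phi U^t$ and replacing $\Op(1_\Omega)$ by $A$ gives $\|\Phi A(t)-a_t\Phi\|_2=o(\sqrt m)$. The trace in (\ref{traces}) is the Hilbert--Schmidt product of $\Phi A(t_1)$ and $\Phi A(t_1)\cdots A(t_k)U^n$, both of norm at most $\sqrt m$. Moving $\Phi$ through the factors one at a time turns it into
\[
N\int a_{t_1}\cdots a_{t_k}\,\langle x|U^n|x\rangle\,dx+o(m).
\]
This settles $n=0$.

For $n\ne0$ insert the resolution of the identity in $\langle x|U^n|x\rangle$, and split the integral at distance $d(x,T^nx)/2$ from $x$. The Cauchy--Schwarz inequality and (\ref{spread}) give
\[
|\langle x|U^n|x\rangle|\le c\min\big(1,\ N^{-1/2}d(x,T^nx)^{-1}\big).
\]
Fixed powers of $T$ distort distances by bounded factors. The condition on nearly periodic points therefore makes the trace $o(m)$. Integrating the same bound over the torus gives $\tr U^n=o(N)$.
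\end{proof}

The following sequences are admissible.
\begin{enumerate}
\item[(a)] \emph{Any $m$ consecutive momentum states, $1\le m\le N/2$, if (H) holds.} These are the observables of \cite{EVP}, and $\Omega$ is the corresponding strip. If $p$ stays away from zero, the sequence is resolved: approximate $1_\Omega$ by smooth functions of $y$, and use that the periodic points have zero area. If $p\to0$, a subsequence converges to arc length on a circle $\Lambda$ and is wandering.
\item[(b)] \emph{Discs with arbitrary centres and $m\to\infty$, however slowly, if $T$ is Anosov.} Here $A$ projects onto the $m$ leading eigenvectors of $B=\Op(1_\Omega)$. The fixed points of $T^n$ are nondegenerate, so the nearly periodic points have area $O(1/N)=o(p)$. Estimate (\ref{leak}), which does not involve $A$, gives $\tr(B-B^2)=o(m)$. Together with $\tr B=m+o(1)$ this implies $\|A-B\|_1=o(m)$, so the sequence is resolved.
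\item[(c)] \emph{A coherent state at a nonperiodic point}, with $\Omega$ a disc around that point. This sequence is wandering.
\end{enumerate}

\section{Quantum and classical cumulants}

All estimates below are uniform in $\theta$. In Sections 3.1--3.3 the symbol $o(\cdot)$ refers to $N\to\infty$ with $\tau$ bounded.

\subsection{General maps}

The first result needs no assumption of chaos. It applies in particular to all momentum strips of the kicked rotator, also when phase space is mixed.

\begin{theorem}\label{T1}
For fixed $r<1$ and an admissible sequence,
\[
\kappa_k(X_\theta)=\gamma_k\,\kappa_k(S_r)+o(m),\qquad k=1,2,3.
\]
For a wandering sequence this holds for every $k$, and $\kappa_k(S_r)=m+o(m)$.
\end{theorem}

\begin{proof}
Insert the absolutely convergent series (\ref{C}) and apply Lemma \ref{L3} term by term. This gives $\tr C=N+o(N)$, $\bar a=p+o(p)$ and $\tr\rho M=o(m)$, which covers $k=1$. In $\tr M^k$ we may now replace $\rho$ by $C$ and $\bar a$ by $p$, at the cost of $o(m)$. Each resulting trace is at most $2m$ in modulus, and only those with total power $U^0$ survive. Thus $\tr M^k=NG_k+o(m)$, where
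\begin{equation}\label{G}
G_k=\sum_{t_2,\dots,t_k}r^{\ell(t)}\int\prod_{i=1}^k(a_{t_i}-p)\,dx,
\qquad \ell(t)=|t_1-t_2|+\dots+|t_k-t_1|,
\end{equation}
and $t_1=0$. We use the first error bound of Lemma \ref{L2} along subsequences with $p\to0$, and the second along those with $p$ bounded below. This gives
\begin{equation}\label{KG}
\kappa_k(X_\theta)=\gamma_kNG_k+o(m)\qquad\text{if $k=2,3$, or if $k\ge2$ and $p\to0$.}
\end{equation}

On the classical side, $\kappa_k(S_r)$ is the sum over $t\in[0,N)^k$ of the joint cumulants of the visit indicators. Let $s(t)=\max t_i-\min t_i$. For $k=2,3$ the joint cumulant is the centred moment. A restart between the first and the last time makes one centred factor independent of the rest. The moment therefore equals $r^{2s(t)}\int\prod(a_{t_i}-p)$. Since $\ell(t)=2s(t)$ for $k\le3$, we obtain $\kappa_k(S_r)=NG_k+O(p)$.

For general $k$ let $h\ge s(t)/(k-1)$ be the largest gap between the times. A restart in this gap decouples the two groups, so the joint cumulant is $O(pr^{2h})$, which is summable. For a wandering sequence it is $o(p)$ whenever $s(t)>0$, by (\ref{return}) and $p\to0$. It is $p+O(p^2)$ when $s(t)=0$. Hence $\kappa_k(S_r)=m+o(m)$, and in the same way $NG_k=m+o(m)$.
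\end{proof}

For a wandering sequence of fixed rank the method of moments now gives both limit laws. The count $S_r$ becomes Poisson with mean $m$, and $X_\theta$ acquires a density proportional to $z^{m/g-1}e^{-z/g}$. For $m=1$ these are the exponential and Porter--Thomas laws. If instead $m\to\infty$, then for any admissible sequence all cumulants are $O(m)$ and $\tr M^2\ge c\,m$. The standardised $X_\theta$ is then Gaussian in the limit.

\subsection{Hyperbolic maps}

For Anosov maps the restarts can be removed from the classical side, and the rule extends to all orders without the wandering assumption. Let
\[
c_n=\int(a_0-p)(a_n-p)\,dx,\qquad \alpha=\sum_{n\in\mathbb Z}c_n .
\]

\begin{theorem}\label{T2}
Let $T$ be Anosov and the sequence admissible. Let the sets $\Omega$ be discs, or momentum strips if the unstable direction is nowhere horizontal. Then
\begin{equation}\label{main}
\kappa_k(X_\theta)=g^{k-1}(k-1)!\;\kappa_k(S)+O(m/\tau)+o(m)
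\end{equation}
for $k\le3$, and for every $k$ if $m/N\to0$. If $m/N$ stays away from zero, then
\begin{equation}\label{fail}
\kappa_4(X_\theta)=3g^3\alpha^2\tau N+O(N)+o(N),\qquad \kappa_4(S)=O(N).
\end{equation}
The constants in $O(\cdot)$ do not depend on $\tau$.
\end{theorem}

By a diagonal argument, the total error in (\ref{main}) is $o(m)$ if $\tau\to\infty$ sufficiently slowly with $N$.

\begin{proof}
Let $c(t)$ be the joint cumulant of $a_{t_1},\dots,a_{t_k}$ and $s=s(t)$. We first show that, uniformly in $\Omega$,
\begin{equation}\label{decay}
c(t)=O(p\,e^{-bs})\quad\text{for some $b>0$.}
\end{equation}
We use standard properties of smooth area preserving Anosov maps of the torus \cite{Bowen,BS}. There is a Markov partition whose two-sided cylinders shrink exponentially. Events depending on symbols before and after a gap decorrelate exponentially in the length of the gap. Area has conditional densities bounded above and below on short unstable segments. Finally, backward iterates have bounded distortion on unstable curves of length at most one.

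The boundary of $\Omega$ has bounded length. So $\Omega$ differs from a union of cylinders of depth $L$ by an area exponentially small in $L$. Taking $L$ to be a third of the largest gap between the times gives $c(t)=O(e^{-b_1s})$ with $b_1>0$.

Next let $\delta\le2\sqrt p$ be the diameter of the disc or the width of the strip. Cover $\Omega$ by a region of area $O(p)$ foliated by unstable segments of length comparable to $\delta$. The image of a segment under $T^s$ has length at least a constant times $\delta e^{b_2s}$, with $b_2>0$. If it is longer than one, cut it into pieces of length between $1/2$ and $1$. Each piece has length $O(\delta)$ inside $\Omega$. Bounded distortion gives
\[
|\Omega\cap T^{-s}\Omega|=O\big(p(\delta+e^{-b_2s})\big).
\]
This bounds the full moment $\int\prod a_{t_i}$, and all other terms of $c(t)$ are $O(p^2)$. Hence $c(t)=O(p(\sqrt p+e^{-b_2s}))$. Use this bound when $p<e^{-b_1s/2}$ and the previous one otherwise. This proves (\ref{decay}).

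Consequently $\kappa_k(S)=N\sum_{t_2,\dots,t_k}c(t)+O(p)$. The centred moment in (\ref{G}) equals $c(t)$ for $k=2,3$ and $c(t)+O(p^2)$ in general. Since $1-r^{\ell(t)}\le ks(t)/\tau$, we find
\[
NG_k=\kappa_k(S)+O(m/\tau)+O(p)+O_\tau(mp),
\]
and the last term is absent for $k\le3$. With (\ref{KG}) this proves (\ref{main}).

For (\ref{fail}) put $\sigma=\sum_nr^{2|n|}=\tau+O(1)$. The coefficient of $e^{-in\theta}U^n$ in $C^2$ is $r^{|n|}(|n|+\sigma)$. Up to terms $o(1)$, Lemma \ref{L3} gives
\[
\frac{\tr\rho^2}N=\sigma,\qquad
\frac{\tr M^2}N=\alpha+O(1/\tau),\qquad
\frac{\tr\rho M^2}N=\sum_n(|n|+\sigma)r^{2|n|}c_n=\alpha\tau+O(1).
\]
The centred moment in $G_4$ is the sum of $c(t)$, which contributes $O(1)$, and three pairings. Let $n,n'$ be the time differences within the two pairs and $u$ the separation of the pairs. Up to $O(|n|+|n'|)$, the length $\ell$ is $2|u|$ for $(12)(34)$ and $(14)(23)$, and $4|u|$ for $(13)(24)$. The sums of $r^\ell$ over $u$ are therefore $\tau$, $\tau$ and $\tau/2$, up to $O(1+|n|+|n'|)$. Thus $G_4=\frac52\alpha^2\tau+O(1)$. The leading term of (\ref{cum4}) is $(\frac52-4+2)\alpha^2\tau N$, and $\gamma_4=6g^3$.
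\end{proof}

\subsection{Singular observables on periodic orbits}

Let $T$ be Anosov and let the discs be centred at a periodic point, with $m\to\infty$ and $p\to0$. Let $w_j$ be the fraction of the unit disc whose orbit under the monodromy matrix has exactly $j$ points in that disc. For fixed $t$, linearisation identifies the limit of $c(t)/p$ as the fraction of the disc that lies in it at all the times $t_i$. By (\ref{decay}) we may sum over $t$, and so
\begin{equation}\label{cluster}
\kappa_k(S)/m\to\sum_{j\ge1}w_j\,j^{k-1}.
\end{equation}
These are the cumulants of the familiar compound Poisson statistics \cite{HV,CFF}, in which clusters of $j$ visits occur with mean number $mw_j/j$. By Theorem \ref{T2}, the quantum cumulants are asymptotically those of
\[
\sum_{j\ge1}j\,\Gamma_j ,
\]
where the $\Gamma_j$ are independent gamma variables of mean $mw_j/j$ and scale $g$. Each Poisson number of clusters is replaced by a gamma variable with the same mean.

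If the monodromy matrix is symmetric with eigenvalues $e^{\pm\lambda}$, the visits are consecutive by convexity. The disc and its $n$-th image overlap in the fraction $(4/\pi)\arctan e^{-\lambda n}$. Counting the tuples $t$ with given $s(t)$ gives, as first $N$ and then $\tau$ tend to infinity,
\[
\frac{\kappa_k(X_\theta)}{\gamma_k\,m}\to
1+\frac4\pi\sum_{n\ge1}\big[(n+1)^k-2n^k+(n-1)^k\big]\arctan e^{-\lambda n}.
\]
Random matrix theory gives only the first term. A single wave packet on the orbit is not admissible. Its mean intensity depends on $\theta$ through the scar envelope \cite{KH}.

\subsection{Weaker perturbations and the Ehrenfest time}

For a linear map we can follow $\tau$ beyond the Ehrenfest time and see where the growth in (\ref{fail}) stops. Let $\omega=e^{2\pi i/N}$ and take, in the momentum basis,
\begin{equation}\label{cat}
U_{n,n'}=N^{-1/2}\,\omega^{\,n^2-nn'+n'^2}.
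\end{equation}
This symmetric matrix quantises a cat map of trace $4$ \cite{HB}, with $e^\lambda=\varepsilon:=2+\sqrt3$.

\begin{theorem}\label{T3}
For the map (\ref{cat}) the following holds as $N\to\infty$ in a set of primes of relative density one.

(a) If $A$ projects onto any set of $m$ momentum states and $\tau\le N^{1/4}$, then for every $k$
\[
\kappa_k(X_\theta)=\gamma_k\,m\,\big[1+O_\tau(N^{-1/2}+m/N)\big].
\]

(b) Let $A|n\rangle=\cos(2\pi n/N)|n\rangle$. If $\tau/\log N\to\infty$ and $\tau\le(\log N)^{7/5}$, then $\kappa_2(X_\theta)\sim gN/2$ and
\begin{equation}\label{kurt}
\frac{\kappa_4(X_\theta)}{\kappa_2(X_\theta)^2}\sim\frac{12\,g\log N}{\lambda N}.
\end{equation}
\end{theorem}

For strips with $m\le N^{1-\delta}$ we have $\kappa_k(S)\sim m$ by (\ref{return}) and (\ref{decay}). Part (a) therefore gives (\ref{rule}) for $\tau$ up to a power of $N$ that depends on $k$ and $\delta$.

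\begin{proof}
Let $Z|n\rangle=\omega^n|n\rangle$ and $\Pi|n\rangle=|n+1\rangle$. Label the Weyl operator $T_v=Z^a\Pi^{-b}$ by $v=a+b\sqrt3$ modulo $N$. From (\ref{cat}) one finds $U^{-1}ZU=\omega Z^2\Pi^{-1}$ and $UZU^{-1}=\omega\Pi Z^2$. Hence $U^{-1}T_vU$ equals $T_{\varepsilon v}$ up to a phase. With $b_t=(\varepsilon^t-\varepsilon^{-t})/(2\sqrt3)$ it follows that
\begin{equation}\label{comm}
Z\,Z(t)=\omega^{-b_t}Z(t)\,Z .
\end{equation}
We consider primes in a dyadic interval $[P,2P]$.

(a) Discard the $O(P^{2/3})$ primes that divide some $b_t$ with $1\le t\le(2P)^{1/3}$. For the others and $1\le|t|\le N^{1/3}$, the trace of $Z^jZ(t)^{j'}$ vanishes unless $j\equiv j'\equiv0$. Expanding $|n\rangle\langle n|$ in powers of $Z$ shows that all entries of $U^t$ have modulus $N^{-1/2}$. The terms of (\ref{C}) with longer times are smaller than any power of $N$.

So $\tr C=N+O(\tau\sqrt N)$. For $\Delta=ACA-A$ both $|\tr\Delta|$ and $\|\Delta\|_2$ are $O(\tau m/\sqrt N)$, and $\|\Delta\|\le2\tau$. Therefore
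\[
\tr(CA)^k=\tr(A+\Delta)^k=m+O_\tau(m/\sqrt N+mp).
\]
For $k\ge2$ the subtraction of $\bar a=O(p)$ costs $O_\tau(mp)$. Now apply (\ref{cum}).

(b) Let $L=(\log P)^3$. Discard the primes that divide the norm of a nonzero sum of at most four terms $\pm\varepsilon^t$ with $|t|\le L$. There are $O(L^4)$ such norms, of size $e^{O(L)}$, so $O(L^5)$ primes are lost.

For $0<|n|\le L$ the element $\varepsilon^n-1$ is now invertible modulo $N$. Conjugation by $T_w$ shifts $v$ by $(1-\varepsilon^n)w$ in $U^nT_v$, so $|\tr U^nT_v|$ does not depend on $v$. Since $\sum_v|\tr U^nT_v|^2=N^2$, it equals one. We may cut (\ref{C}) at $|n|\le L/4$ with negligible error. It follows that $\tr C-N$, $N\bar a$ and $\tr\rho M$ are $O_\tau(1)$. Up to $O_\tau(1)$, only terms with total power $U^0$ contribute to the traces in (\ref{cum4}).

As $A=(Z+Z^{-1})/2$, such a term requires a relation $\sum\pm\varepsilon^{t_i}=0$ modulo $N$. By our choice of primes the relation holds exactly. Since $\varepsilon>3$, its terms must cancel in pairs. Up to $O_\tau(1)$ we get $\tr M^2=N/2$, $\tr\rho^2=N\sigma$, $\tr\rho M^2=N\sigma/2$ and
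\[
\tr M^4=N\Big[\frac38+\frac{\sigma-1}2+\frac12\sum_{t\ge1}r^{4t}\cos\frac{2\pi b_t}N\Big].
\]
The three terms come from equal times, from the two noncrossing pairings, and from the crossing pairing. The last is evaluated with (\ref{comm}) and is the out-of-time-order correlator of the cat map \cite{GSJ}. In (\ref{cum4}) the terms with $\sigma$ cancel, leaving
\begin{equation}\label{otoc}
\kappa_4(X_\theta)=3g^3N\Big[\sum_{t\ge1}r^{4t}\cos\frac{2\pi b_t}N-\frac14\Big]+O_\tau(1).
\end{equation}
Lemma \ref{L2} also gives $\kappa_2(X_\theta)=gN/2+O_\tau(1)$.

Let $t_0=\lfloor\lambda^{-1}\log P\rfloor$. For $t\le t_0$ the cosine is $1-O(\varepsilon^{2(t-t_0)})$ and $r^{4t}=1-o(1)$. These terms sum to $(1+o(1))\lambda^{-1}\log N$. The terms with $t>t_*=(\log P)^{1.45}$ sum to $o(1)$.

For the remaining terms we use the equidistribution estimate of \cite{MRSTT}. It states that, for fixed $\delta,B>0$ and $|z|\le\exp((\log P)^{3/2-\delta})$,
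\[
\sum_{N\in[P,2P]\ \mathrm{prime}}e^{2\pi iz/N}
=\int_P^{2P}e^{2\pi iz/u}\frac{du}{\log u}+O\Big(\frac P{(\log P)^B}\Big).
\]
After integration by parts, the average of $e^{2\pi iz/N}$ over these primes is $O(P/|z|+(\log P)^{-5})$. For $t_0<t'<t$ we have $|b_t\pm b_{t'}|\ge cP\varepsilon^{t-t_0}$. Hence, for $u\le t_*$, the off-diagonal terms contribute $O(1)$ to the mean square of
\[
\Sigma(u)=\sum_{t_0<t\le u}\cos(2\pi b_t/N),
\]
and this mean square is $O(t_*)$.

Sample $u$ at spacing $(\log P)^{0.95}$, which takes $O((\log P)^{0.5})$ points. Between neighbouring points $\Sigma$ changes by $O((\log P)^{0.95})$. Thus $\max_{u\le t_*}|\Sigma(u)|^2$ has mean $O((\log P)^{1.95})$, and $\max|\Sigma(u)|\le(\log P)^{0.99}$ for all but a vanishing fraction of the primes. By partial summation the same bound holds with the decreasing weights $r^{4t}$, for all $r$ at once. So $\kappa_4(X_\theta)\sim3g^3N\lambda^{-1}\log N$, which is (\ref{kurt}).
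\end{proof}

The same pairing argument shows that the classical sum of $\cos2\pi y$ over $N$ steps has fourth cumulant $-3N/8$. The quantum cumulant has the opposite sign and is larger by a factor proportional to the Ehrenfest time $\lambda^{-1}\log N$. Within the stated range its leading term does not depend on the strength of the perturbation.

\section{Conclusions}

The agreement of means and variances reported in \cite{EVP} is the beginning of a relation between all cumulants. For singular observables the classical visit statistics determine every quantum cumulant to leading order, also where periodic orbits make them nonuniversal. The difference between the two distributions is accounted for by the factor $g^{k-1}(k-1)!$. For extended observables the skewness is still classical, while the kurtosis is dominated by an out-of-time-order correlation and, for the cat map, measures the Lyapunov exponent.

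The proofs use the average over the perturbation in an essential way. Whether (\ref{rule}) holds for the eigenstates of an individual unperturbed nonlinear map is not decided here. An intermediate step would be to carry Theorem \ref{T2} beyond the Ehrenfest time, as Theorem \ref{T3} does for a linear map.

\begin{thebibliography}{99}
\bibitem{FP} M. Feingold and A. Peres, Phys. Rev. A {\bf 34} (1986), 591.
\bibitem{Wilk} M. Wilkinson, J. Phys. A {\bf 20} (1987), 2415.
\bibitem{EFK} B. Eckhardt, S. Fishman, J. Keating, O. Agam, J. Main and K. M\"uller, Phys. Rev. E {\bf 52} (1995), 5893.
\bibitem{EVP} B. Eckhardt, I. Varga and P. Pollner, \emph{Classical fluctuations and semiclassical matrix elements}, Prog. Theor. Phys. Suppl. {\bf 139} (2000), 59.
\bibitem{KR} P. Kurlberg and Z. Rudnick, Ann. of Math. {\bf 161} (2005), 489.
\bibitem{Shou} L. Shou, \emph{Quantum variance and fluctuations for Walsh-quantized baker's maps}, arXiv:2510.08321.
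\bibitem{BY} P. Bourgade and H.-T. Yau, Commun. Math. Phys. {\bf 350} (2017), 231.
\bibitem{BL} L. Benigni and P. Lopatto, \emph{Fluctuations in local quantum unique ergodicity for generalized Wigner matrices}, arXiv:2103.12013.
\bibitem{CES} G. Cipolloni, L. Erd\H{o}s and D. Schr\"oder, Forum Math. Sigma {\bf 10} (2022), e96.
\bibitem{GM} A. Guionnet and M. Ma\"{\i}da, J. Funct. Anal. {\bf 222} (2005), 435.
\bibitem{FK} L. Foini and J. Kurchan, Phys. Rev. E {\bf 99} (2019), 042139.
\bibitem{PFK} S. Pappalardi, L. Foini and J. Kurchan, Phys. Rev. Lett. {\bf 129} (2022), 170603.
\bibitem{Wang} J. Wang, R. Mishra, T.-H. Yang, L. V. Delacr\'etaz and S. Pappalardi, arXiv:2505.06869.
\bibitem{BD} A. Bouzouina and S. De Bi\`evre, Commun. Math. Phys. {\bf 178} (1996), 83.
\bibitem{MO} J. Marklof and S. O'Keefe, Nonlinearity {\bf 18} (2005), 277.
\bibitem{Clunie} J. Clunie, \emph{The composition of entire and meromorphic functions}, in \emph{Mathematical Essays Dedicated to A. J. Macintyre} (Ohio Univ. Press, 1970), p. 75.
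\bibitem{MPS} P. A. Mello, P. Pereyra and T. H. Seligman, Ann. Phys. {\bf 161} (1985), 254.
\bibitem{Brouwer} P. W. Brouwer, Phys. Rev. B {\bf 51} (1995), 16878.
\bibitem{SW} B. Simon and T. Wolff, Commun. Pure Appl. Math. {\bf 39} (1986), 75.
\bibitem{JRW} R. Jozsa, D. Robb and W. K. Wootters, Phys. Rev. A {\bf 49} (1994), 668.
\bibitem{GLTZ} S. Goldstein, J. L. Lebowitz, R. Tumulka and N. Zangh\`{\i}, J. Stat. Phys. {\bf 125} (2006), 1193.
\bibitem{LS} V. P. Leonov and A. N. Shiryaev, Theory Probab. Appl. {\bf 4} (1959), 319.
\bibitem{Bowen} R. Bowen, \emph{Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}, Lecture Notes in Math. 470 (Springer, 1975).
\bibitem{BS} M. Brin and G. Stuck, \emph{Introduction to Dynamical Systems} (Cambridge Univ. Press, 2002).
\bibitem{HV} N. Haydn and S. Vaienti, Probab. Theory Relat. Fields {\bf 144} (2009), 517.
\bibitem{CFF} M. Carvalho, A. C. M. Freitas, J. M. Freitas, M. Holland and M. Nicol, Dyn. Syst. {\bf 30} (2015), 383.
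\bibitem{KH} L. Kaplan and E. J. Heller, Ann. Phys. {\bf 264} (1998), 171.
\bibitem{HB} J. H. Hannay and M. V. Berry, Physica D {\bf 1} (1980), 267.
\bibitem{GSJ} I. Garc\'{\i}a-Mata, M. Saraceno, R. A. Jalabert, A. J. Roncaglia and D. A. Wisniacki, Phys. Rev. Lett. {\bf 121} (2018), 210601.
\bibitem{MRSTT} K. Matom\"aki, M. Radziwi{\l}{\l}, X. Shao, T. Tao and J. Ter\"av\"ainen, \emph{Singmaster's conjecture in the interior of Pascal's triangle}, arXiv:2106.03335.
\end{thebibliography}

\end{document}
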